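\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\spann}{span}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\hRok}{h^{\mathrm{Rok}}}
\newcommand{\actson}{\curvearrowright}

\begin{document}
\title[Finite $L^1$-orbit multiplicity forces zero entropy]
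{Finite $L^1$-Orbit Multiplicity Forces Zero Entropy: A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Hu, Xu and Zhang that, for free
ergodic actions of countably infinite amenable groups, positive Rokhlin entropy
makes the orbit multiplicity of $L^1$ and of $L^1_0$ infinite. The proof needs
neither a Bernoulli factor nor a rigidity theorem for independent random
variables. It encodes $k$ independent points in one weighted sum and counts the
cells of a hyperplane arrangement. The same estimate applies to convergence in
measure and to Bernoulli shifts over sofic groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Consider a probability-measure-preserving (p.m.p.) action of a countable group
$\Gamma$ on a standard probability space $(X,\mu)$, and write
$U_\gamma f=f\circ\gamma^{-1}$. The \emph{orbit span} of functions
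$f_1,\dots,f_m$ is
\[
 \spann\{U_\gamma f_s:\gamma\in\Gamma,\ 1\le s\le m\}.
\]
The \emph{orbit multiplicity} $\mult_{L^1}(\Gamma\actson X)$ is the least
$m\ge1$ for which some $m$ elements of $L^1(X;\C)$ have dense complex orbit
span, or $\infty$ if there is no such $m$. Replacing $L^1(X;\C)$ by its
subspace $L^1_0$ of functions with integral zero defines
$\mult_{L^1_0}(\Gamma\actson X)$.

Thouvenot asked whether $\mult_{L^1}=1$ for all ergodic automorphisms;
see~\cite{Iw2}. For $p>1$, Iwanik~\cite{Iw1} showed that the analogous
$L^p$-multiplicity is infinite when the entropy is positive. Hu, Xu and
Zhang~\cite{HXZ} recently settled the case $p=1$, and with it Thouvenot's
question. The purpose of this paper is to prove their theorem directly from the
definitions.

\begin{theorem}[Hu--Xu--Zhang]\label{thm:main}
Suppose that a countably infinite amenable group $\Gamma$ has a free ergodic
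p.m.p.\ action on a standard probability space $(X,\mu)$, with Rokhlin entropy
$\hRok(\Gamma\actson X)>0$. Then
\[
 \mult_{L^1}(\Gamma\actson X)=\mult_{L^1_0}(\Gamma\actson X)=\infty.
\]
\end{theorem}

The proof in~\cite{HXZ} rests on two substantial results. Seward's
extension~\cite{Sew} of Sinai's factor theorem supplies independent random
variables. Malykhin's rigidity theorem~\cite{Mal}, which in turn uses the
Mendelson--Vershynin theorem~\cite{MV}, keeps these variables away from
subspaces of small dimension. Here both are replaced by one elementary
inequality, Proposition~\ref{prop:key}, which has no independence hypothesis
and so applies to the given action itself. It also gives the theorem for
convergence in measure (Remark~\ref{rem:L0}) and answers the question
in~\cite{HXZ} about Bernoulli shifts over the free group
(Corollary~\ref{cor:sofic}).

Several of the ingredients come from earlier work. Translating finitely many
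approximants over a F\o lner set, so as to obtain a space of controlled
dimension, is taken from~\cite{HXZ}. Malykhin~\cite{Mal} counts threshold
patterns, allowing for a few bad coordinates, in his proof that independent
variables are rigid in measure. Representing $k$ points by a weighted sum of
Dirac masses is familiar from the study of induced actions on measures, begun
by Bauer and Sigmund~\cite{BaS}; Burguet and Shi~\cite{BS} used the induced
action in one of their proofs that finite topological multiplicity forces zero
topological entropy. Recovering labels from their sums over buckets without
collisions is a standard device in hashing; see, for instance,~\cite{GM}. Our
contribution is to combine these ideas into Proposition~\ref{prop:key}.

The argument runs as follows. Cut a set $A$ into $k^3$ small pieces and choose
$k$ independent points, labelled $1,\dots,k$. Usually no two points fall in the
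same piece, and then the sums of the labels in the pieces reveal which points
lie in $A$. Do this for every translate $\gamma A$, with $\gamma$ in a F\o lner
set $F$. If the multiplicity is finite, all these sums are well approximated by
linear forms in $O(|F|)$ real variables, and rounding the forms leaves only
$k^{O(|F|)}$ possibilities. Thus $k$ times the entropy of $A$ is $O(\log k)$,
so that entropy is zero.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperplane arrangements}

We need a crude form of Schl\"afli's classical count of regions.

\begin{lemma}\label{lem:cells}
Let $u_1,\dots,u_N$ be real random variables in a linear space of dimension at
most $d$, where $d\ge1$, and let $c_1,\dots,c_N\in\R$. Outside a null set, the
vector $(\one_{\{u_l>c_l\}})_{l\le N}$ takes at most
$\binom{N+d}{d}\le\bigl(e(1+N/d)\bigr)^d$ values.
\end{lemma}

\begin{proof}
Write $u_l-c_l=a_l(z)$ almost surely, with $z$ a random vector in $\R^d$ and
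$a_l$ affine. It suffices to bound the largest number $R(N,d)$ of nonempty
cells into which $N$ sets of the form $\{a_l>0\}$ can cut $\R^d$. The cells cut
by the first $N-1$ sets are convex. If the last set splits one of them, then
$a_N$ is nonconstant and that cell meets the hyperplane $\{a_N=0\}$. Hence
\[
 R(N,d)\le R(N-1,d)+R(N-1,d-1),\qquad R(0,d)=R(N,0)=1,
\]
and induction gives $R(N,d)\le\binom{N+d}{d}$. The second bound follows from
$d!\ge(d/e)^d$.
\end{proof}

\subsection{Entropy and F\o lner sets}

Logarithms are natural. We write $H$ for the Shannon entropy of a countable
partition or a discrete random vector, and
$\eta(p)=-p\log p-(1-p)\log(1-p)$. Recall that $H$ is subadditive, is additive
for independent vectors, does not increase when a function is applied, and is
at most the logarithm of the number of values. The function $\eta$ increases on
$[0,\frac12]$, and
\begin{equation}\label{eq:eta}
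 k\,\eta(1/k)\le\log k+1\le2\log k\qquad(k\ge3).
\end{equation}

For a countably infinite amenable group $\Gamma$, fix a right F\o lner sequence
$(F_\ell)$. Thus $|F_\ell K|/|F_\ell|\to1$ for each nonempty finite
$K\subseteq\Gamma$, and in particular $|F_\ell|\to\infty$. For a measurable set
$A\subseteq X$, put
\[
 h(A):=\limsup_{\ell\to\infty}\frac1{|F_\ell|}
 H\bigl((\one_{\gamma A})_{\gamma\in F_\ell}\bigr).
\]
This is the Kolmogorov--Sinai entropy of the partition $\{A,X\setminus A\}$.

\subsection{Rokhlin entropy}

Let $\sigma_\Gamma(\beta)$ be the $\sigma$-algebra generated by the translates
of a partition $\beta$. For an ergodic action, $\hRok(\Gamma\actson X)$ is the
infimum of $H(\beta)$ over the countable partitions $\beta$ for which
$\sigma_\Gamma(\beta)$ contains every measurable set, modulo null sets.

The next lemma only translates between the two notions of entropy. It is a
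special case of their known equality for free ergodic actions of amenable
groups~\cite{STD}; see also~\cite{SewW}. We include a proof so that nothing has
to be quoted. As usual one records names on a sparse set, which we choose at
random in the manner of Ab\'ert and Weiss~\cite{AW}.

\begin{lemma}\label{lem:rokhlin}
For a free ergodic p.m.p.\ action of a countably infinite amenable group, if
$h(A)=0$ for all measurable $A$, then $\hRok(\Gamma\actson X)=0$.
\end{lemma}

\begin{proof}
Given $A$ and $\varepsilon>0$, we first find a finite partition $\beta$ with
$H(\beta)<\varepsilon$ and a set $A'\in\sigma_\Gamma(\beta)$ with
$\mu(A\triangle A')<\varepsilon$. Fix $c>0$ with $e^{-c}<\varepsilon/3$. Let
$F=F_\ell$ and $p=c/|F|$, and let $\alpha$ be the partition generated by the
sets $\gamma A$, $\gamma\in F$. As $h(A)=0$, we can take $\ell$ so large that
$p<1$ and $\eta(p)+pH(\alpha)<\varepsilon/3$. By freeness, some finite
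partition $\mathcal Q$ puts the points $\gamma x$, $\gamma\in F$, in distinct
cells for all $x$ outside a set of measure $\varepsilon/3$: go far enough along
a refining sequence of finite partitions that separates points.

Let $B$ be a random union of cells of $\mathcal Q$, each included independently
with probability $p$. Let $\beta$ consist of $X\setminus B$ and the sets
$B\cap C$, $C\in\alpha$. These have expected measures $1-p$ and $p\mu(C)$. By
concavity of $-t\log t$ and by the choice of $\mathcal Q$, respectively,
\[
 \E H(\beta)\le\eta(p)+pH(\alpha)<\frac\varepsilon3,\qquad
 \E\,\mu(X\setminus F^{-1}B)\le(1-p)^{|F|}+\frac\varepsilon3
 <\frac{2\varepsilon}3.
\]
Fix $B$ with $H(\beta)+\mu(X\setminus F^{-1}B)<\varepsilon$. Then
$A'=A\cap F^{-1}B=\bigcup_{\gamma\in F}\gamma^{-1}(B\cap\gamma A)$ is as
required.

Now let $(A_i)_{i\ge1}$ list a countable dense subset of the measure algebra,
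each member infinitely often, and construct $\beta_i$ from $A_i$ and
$2^{-i}\varepsilon$. The largest cell of $\beta_i$ has measure at least
$e^{-H(\beta_i)}\ge1-2^{-i}\varepsilon$, so by the Borel--Cantelli lemma
$\bigvee_i\beta_i$ is countable modulo a null set. This partition generates,
and its entropy is at most $\sum_iH(\beta_i)<\varepsilon$.
\end{proof}

\section{An entropy estimate for finely divided sets}\label{sec:estimate}

No group is involved in this section, and $(X,\mu)$ is any probability space.

\begin{proposition}\label{prop:key}
Let $n,D\ge1$ and $k\ge3$ be integers, and let $W\subseteq L^1(X;\R)$ be a
subspace of dimension at most $Dn$. Suppose that each of the sets
$A_1,\dots,A_n$ is a disjoint union of measurable pieces,
$A_t=\bigsqcup_{j=1}^{k^3}A_{t,j}$, and that there are $g_{t,j}\in W$ with
\[
 \mu(A_{t,j})\le k^{-3},\qquad \|\one_{A_{t,j}}-g_{t,j}\|_1\le k^{-8}.
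\]
Then
\[
 \frac1nH(\one_{A_1},\dots,\one_{A_n})\le\frac{8D\log k}{k}.
\]
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_k$ be independent points with law $\mu$. For $u\in L^1(X;\R)$
define the random variable
\[
 Su:=\sum_{i=1}^k i\,u(x_i).
\]
The map $S$ is linear, and $\E|Su|\le k^2\|u\|_1$. We guess the bits
$\xi_{t,i}:=\one_{A_t}(x_i)$ by the rule
\[
 \widehat\xi_{t,i}:=
 \begin{cases}
  1&\text{if }i-\frac12<Sg_{t,j}\le i+\frac12\text{ for some }j,\\
  0&\text{otherwise.}
 \end{cases}
\]

\emph{Each guess is usually right.} Fix $t$. The probability that some piece
$A_{t,j}$ contains two of $x_1,\dots,x_k$ is at most
$\binom k2\sum_j\mu(A_{t,j})^2\le\frac1{2k}$. By Markov's inequality, the
probability that $|Sg_{t,j}-S\one_{A_{t,j}}|\ge\frac12$ for some $j$ is at most
$k^3\cdot2k^2\cdot k^{-8}\le\frac1{2k}$. Suppose that neither event occurs.
Then the integer nearest to $Sg_{t,j}$ is $S\one_{A_{t,j}}$, which equals $i$
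if $x_i\in A_{t,j}$ and equals $0$ if the piece contains none of the points.
So $\widehat\xi_{t,i}=\xi_{t,i}$ for every $i$. The error bits
$\zeta_{t,i}:=|\xi_{t,i}-\widehat\xi_{t,i}|$ therefore satisfy
$\PP(\zeta_{t,i}=1)\le1/k$. By subadditivity and \eqref{eq:eta}, the array
$\zeta$ of all these bits has
\begin{equation}\label{eq:errors}
 H(\zeta)\le nk\,\eta(1/k)\le2n\log k.
\end{equation}

\emph{There are few possible guesses.} The array $\widehat\xi$ is determined by
the $N=nk^3(k+1)$ events $\{Sg_{t,j}>i+\frac12\}$, where $0\le i\le k$. All the
variables $Sg_{t,j}$ lie in the space $SW$, of dimension at most $Dn$. By
Lemma~\ref{lem:cells},
\begin{equation}\label{eq:guesses}
 H(\widehat\xi\,)\le Dn\log\bigl(e(1+k^3+k^4)\bigr)\le6Dn\log k.
\end{equation}

Finally, the array $\xi$ consists of $k$ independent copies of
$(\one_{A_1},\dots,\one_{A_n})$, and it is determined by $\widehat\xi$ and
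$\zeta$. Hence \eqref{eq:errors} and \eqref{eq:guesses} give
\[
 k\,H(\one_{A_1},\dots,\one_{A_n})=H(\xi)
 \le H(\widehat\xi\,)+H(\zeta)\le8Dn\log k.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f_1,\dots,f_m$ have dense orbit span in $L^1(X;\C)$ or in
$L^1_0$. In either case $1,f_1,\dots,f_m$ have dense orbit span in $L^1(X;\C)$.
Taking real parts, we see that the $M=2m+1$ functions $1,\Re f_s,\Im f_s$ have
dense real orbit span in $L^1(X;\R)$. Call them $u_1,\dots,u_M$.

Fix a measurable set $A$ and an integer $k\ge3$. Since an infinite group acts
freely and preserves $\mu$, there are no atoms, so we can cut $A$ into $k^3$
pieces $A_j$ of equal measure. By density there are a nonempty finite set
$K\subseteq\Gamma$ and functions
\begin{equation}\label{eq:approx}
 g_j\in\spann_\R\{U_\kappa u_s:\kappa\in K,\ s\le M\}
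 \qquad\text{with}\qquad\|\one_{A_j}-g_j\|_1<k^{-8}.
\end{equation}
For all large $\ell$, the set $F=F_\ell$ satisfies $|FK|\le2|F|$, so that
\[
 W:=\spann_\R\{U_\gamma u_s:\gamma\in FK,\ s\le M\}
\]
has dimension at most $2M|F|$. For $\gamma\in F$ we have $U_\gamma g_j\in W$
and $\|\one_{\gamma A_j}-U_\gamma g_j\|_1<k^{-8}$. Apply
Proposition~\ref{prop:key} to the sets $\gamma A=\bigsqcup_j\gamma A_j$,
$\gamma\in F$, with $n=|F|$ and $D=2M$, and let $\ell\to\infty$. This gives
\[
 h(A)\le\frac{16M\log k}{k}.
\]
As $M$ does not depend on $k$, we get $h(A)=0$. This holds for every $A$, so
$\hRok(\Gamma\actson X)=0$ by Lemma~\ref{lem:rokhlin}, contrary to the
hypothesis.
\end{proof}

\begin{remark}\label{rem:L0}
Integrability plays no essential role. The invariant functional
$\rho(u)=\E\min(1,|u|)$ metrizes convergence in measure, and it satisfies
$\rho(Su)\le k^2\rho(u)$ and $\PP(|u|\ge\frac12)\le2\rho(u)$. These are the
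only properties of $\|\cdot\|_1$ used in Proposition~\ref{prop:key}. So, under
the hypotheses of Theorem~\ref{thm:main}, the orbit span of finitely many
measurable functions is never dense in the space of all measurable functions
with the topology of convergence in measure.
\end{remark}

\section{Non-amenable groups}\label{sec:sofic}

This section is not needed for Theorem~\ref{thm:main}. For Bernoulli shifts, a
sofic approximation can take the place of the F\o lner set. We use the
following immediate consequence of the definition of a sofic group. For each
finite $E\subseteq\Gamma$ there are a nonempty finite set $V$, a map
$(v,\gamma)\mapsto v\gamma$ from $V\times\Gamma$ to $V$, and a subset $V_0$
with $|V_0|\ge|V|/2$, such that for $v\in V_0$ the map $\gamma\mapsto v\gamma$
is injective on $E$ and
\begin{equation}\label{eq:sofic}
 v1_\Gamma=v,\qquad(v\kappa)\gamma=v(\kappa\gamma)\quad(\kappa,\gamma\in E).
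\end{equation}
Free groups are sofic, so the next statement answers
\cite[Question~5.1]{HXZ}.

\begin{corollary}\label{cor:sofic}
Let $\Gamma$ be a countably infinite sofic group, and let $(L,\lambda)$ be a
standard probability space with $\lambda$ not a point mass. Then both orbit
multiplicities of the shift on $(X,\mu)=(L^\Gamma,\lambda^\Gamma)$ are
infinite.
\end{corollary}

\begin{proof}
The action is $(\kappa x)_\gamma=x_{\kappa^{-1}\gamma}$, and $\mu$ has no
atoms. Choose $L_0\subseteq L$ with $q=\lambda(L_0)\in(0,1)$, and put
$A=\{x:x_{1_\Gamma}\in L_0\}$. Suppose that one of the multiplicities is
finite. For $k\ge3$, take $u_s$, $A_j$, $K$ and $g_j$ as in
Section~\ref{sec:proof}. The inequalities $\mu(A_j)<k^{-3}$ and
\eqref{eq:approx} are strict. They survive small perturbations of the partition
$(A_j)$ of $A$ and of the $u_s$, with the coefficients of the $g_j$ kept fixed.
We may thus assume that the $u_s$ are bounded Borel functions, and that all
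$u_s$, $\one_{A_j}$ and $g_j$ depend only on the coordinates in a finite set
$E\supseteq K\cup\{1_\Gamma\}$.

Take $V$ and $V_0$ for this $E$. Give $L^V$ the measure $\lambda^V$, and define
$\pi_v\colon L^V\to X$ by $(\pi_vy)_\gamma=y_{v\gamma}$. The space
\[
 W:=\spann_\R\{u_s\circ\pi_v:v\in V,\ s\le M\}
\]
has dimension at most $2M|V_0|$. Let $v\in V_0$. By \eqref{eq:sofic},
$(U_\kappa u_s)\circ\pi_v=u_s\circ\pi_{v\kappa}$ for $\kappa\in K$, so
$g_j\circ\pi_v\in W$. By injectivity, the $E$-coordinates of $\pi_vy$ have law
$\lambda^E$. Hence $\pi_v^{-1}A_j$ has measure less than $k^{-3}$, and its
indicator is within $k^{-8}$ of $g_j\circ\pi_v$ in $L^1$. The sets
$\pi_v^{-1}A=\{y:y_v\in L_0\}$, $v\in V_0$, are independent and have measure
$q$. Proposition~\ref{prop:key} now gives $\eta(q)\le16M(\log k)/k$, which is
false for large $k$.
\end{proof}

This proof uses the product structure of the shift, and it does not decide the
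general case.

\begin{question}
Does Theorem~\ref{thm:main} hold for every countably infinite group?
\end{question}

\end{document}
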